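\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\renewcommand{\d}{\operatorname{d}\!}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The matrix dPII system and the KPZ fixed point]{The matrix discrete Painlevé II system:\\ Riemann--Hilbert problem, longest increasing subsequences\\ and the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
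\keywords{Matrix discrete Painlevé II systems, Riemann--Hilbert problem, Pearson equations, monodromy free systems, matrix Szegő polynomials, last passage percolation, KPZ fixed point}
\subjclass{33E17, 39A36, 42C05, 47B35, 60K35}

\begin{abstract}
A matrix discrete Painlevé II system is attached to a pair of Pearson equations on the unit circle and is solved through a Riemann--Hilbert problem. It is shown that this system governs Poisson last passage percolation with any finite number of weighted starting points and end points placed on two down-right paths. The distribution function is a product of determinants built from one solution, which is uniquely determined by its decay. A continuum limit is proved. As a consequence, the multipoint transition probabilities of the KPZ fixed point, started from any finite number of narrow wedges, are given by a Tracy--Widom formula in terms of the unique solution of a boundary value problem for a matrix Painlevé II system. The monodromy free Pearson weights of non-Fuchsian type with nonzero Szegő--Widom constant are also classified, and a double scaling limit of their Verblunsky matrices to the noncommutative Painlevé II equation is obtained.
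\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The matrix discrete Painlevé II system first appeared in the theory of matrix Szegő polynomials. Our aim is to show that, in a two-sided form, it describes longest increasing subsequences with several starting points and several end points, and that its continuum limit describes the KPZ fixed point.

The scalar equation
\begin{align}\label{eq:scalar}
n x_n=t(1-x_n^2)(x_{n+1}+x_{n-1})
\end{align}
and its double scaling limit were found by Periwal and Shevitz \cite{PS} for the modified Bessel weight on the unit circle $\T$. Much of its importance comes from probability. Take a Poisson process of unit intensity in the plane. Write $p\le q$ when both coordinates of $p$ are at most those of $q$, and let $L(p,q)$ be the largest number of Poisson points on an increasing chain from $p$ to $q$. By Gessel's identity \cite{Gessel} the law of $L$ is a Toeplitz determinant, and
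\[
\Prob\big(L((0,0),(t,t))\le n\big)=\prod_{k>n}(1-x_k^2)^{k-n}
\]
for a solution of \eqref{eq:scalar}, see \cite{AvM,Baik,Borodin}. Baik, Deift and Johansson \cite{BDJ} proved convergence to the Tracy--Widom law \cite{TW1}, which is given by the Painlevé II equation.

Matrix Szegő biorthogonal polynomials were related to the non-Abelian Ablowitz--Ladik lattice by Cafasso \cite{Cafasso}. Cassatella-Contra and Mañas \cite{CM} showed that, for weights solving a monodromy free Pearson equation, the Verblunsky matrices satisfy a matrix version of \eqref{eq:scalar} with non local terms. Two-sided Pearson equations were later used, for other contours, in \cite{BFM}. The paper \cite{CM} gives neither a continuum limit nor a probabilistic meaning for its system, and it leaves open the description of the monodromy free weights in the non-Fuchsian case. Continuous noncommutative Painlevé II equations were studied in \cite{AS,BC1,RR}.

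On the probabilistic side, the Tracy--Widom law is a single marginal of a Markov process, the KPZ fixed point of Matetski, Quastel and Remenik \cite{MQR1}. For one starting point its spatial marginal is the Airy process \cite{PrSp}, less a parabola, for which Tracy and Widom found a system of ordinary differential equations \cite{TW2}, see also \cite{BC2}. Baik, Prokhorov and Silva \cite{BPS} obtained integrable equations for several times, still with one starting point. For general initial data the known equations are partial ones: the matrix KP equation for the KPZ fixed point \cite{QR}, and the non-Abelian two-dimensional Toda lattice for the Poisson model \cite{MQR2}. They couple different times and positions, and they are the same for all initial data.

Here we obtain closed equations in the height variable alone, together with boundary conditions that determine their solution. For $N_2$ starting points $p$ and $N_1$ end points $q$, with arbitrary integer levels $h_p,h_q$, we prove in Theorem \ref{thm:LIS} that
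\[
\Prob\big(h_p+L(p,q)\le n+h_q\text{ whenever }p\le q\big)=\prod_{k>n}\det(I-x_ky_k)^{k-n},
\]
where the matrices $x_n\in\C^{N_1\times N_2}$ and $y_n\in\C^{N_2\times N_1}$ solve a matrix discrete Painlevé II system. For one starting point and end points on a horizontal line this is exactly the system of \cite{CM}, non local terms included. Theorem \ref{thm:KPZ} is the continuous counterpart for the KPZ fixed point started from $N_2$ narrow wedges. Every fixed time transition probability of that process is a monotone limit of these. To our knowledge, the discrete statement is new as soon as $N_1+N_2\ge3$, and the continuous one as soon as $N_1,N_2\ge2$.

Several ingredients are borrowed. The Riemann--Hilbert problem below is a matrix form of the scattering theory of Geronimo and Case \cite{GC}, and its Lax pair is derived as in \cite{CM}. Proposition \ref{pro:fredholm} is a form of the Fredholm determinant formula of \cite{MQR2}, and our proof follows their idea of checking the Kolmogorov equation by rank one perturbations. The new link is that the Wiener--Hopf factors of a random walk, run along the starting points or along the end points, are monodromy free Pearson weights.

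The paper is organized as follows. In \S\ref{S:RHP} we set up the Riemann--Hilbert problem, and in \S\ref{S:dPII} we derive the discrete system and prove uniqueness. In \S\ref{S:Szego} we treat matrix Szegő polynomials, and in \S\ref{S:LIS} longest increasing subsequences. The continuum limit and its two applications are given in \S\ref{S:limit}.

\section{Pearson pairs and the Riemann--Hilbert problem}\label{S:RHP}

Vectors are rows and operators act on the right. The letter $K$ stands for a positive constant that may change from line to line. Block matrices refer to the splitting $N_1+N_2$, and we put $\Pi:=\diag(I,0)$ and $D:=\diag(zI,I)$.

\begin{definition}[Pearson pairs]
Let
\begin{align*}
W(z)&=W_{-2}z^{-2}+W_{-1}z^{-1}+W_0, & V(z)&=V_{-2}z^{-2}+V_{-1}z^{-1}+V_0
\end{align*}
be square matrices of sizes $N_1$ and $N_2$. A Pearson pair consists of two analytic functions on $\C\setminus\{0\}$,
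\begin{align*}
\rho(z)&=\sum_{k\in\Z}\rho_kz^{-k}\in\C^{N_1\times N_2}, & \tilde\rho(z)&=\sum_{k\in\Z}\tilde\rho_kz^{k}\in\C^{N_2\times N_1},
\end{align*}
such that
\begin{align}\label{eq:pearson}
\rho'&=W\rho-\rho V, & \tilde\rho'&=V\tilde\rho-\tilde\rho W.
\end{align}
\end{definition}

Integration of \eqref{eq:pearson} along rays bounds both functions by $Ke^{K(|z|+1/|z|)}$. Hence $\rho_k,\tilde\rho_k=O(K^k/k!)$ as $k\to+\infty$. The block Hankel matrices
\begin{align*}
\mathcal K_n&:=(\rho_{n+i+j+1})_{i,j\ge0}, & \tilde{\mathcal K}_n&:=(\tilde\rho_{n+i+j+1})_{i,j\ge0}
\end{align*}
are therefore trace class. We define
\[
\tau_n:=\det(I-\mathcal K_n\tilde{\mathcal K}_n),\qquad n\in\Z,
\]
and note that $\tau_n\to1$ superexponentially as $n\to+\infty$.

\begin{definition}[Riemann--Hilbert problem]\label{def:RHP}
Given $n\in\Z$, find a matrix function $X_n$ such that:
\begin{enumerate}
\item It is analytic in $\bar\C\setminus\T$ and has continuous boundary values $(X_n)_+$ from inside and $(X_n)_-$ from outside.
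\item On $\T$,
\[
(X_n)_+=(X_n)_-J_n,\qquad J_n:=\begin{pmatrix}I&0\\z^{-n}\tilde\rho&I\end{pmatrix}\begin{pmatrix}I&-z^n\rho\\0&I\end{pmatrix}.
\]
\item For some matrices $x_n,y_n,H_n,\tilde H_n$,
\begin{align*}
X_n(\infty)&=\begin{pmatrix}I&0\\y_n&\tilde H_n\end{pmatrix}, & X_n(0)&=\begin{pmatrix}H_n&x_n\\0&I\end{pmatrix}.
\end{align*}
\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:RHP}
If $\tau_n\ne0$ the problem has a unique solution, and $\det X_n=\det H_n=\tau_{n+1}/\tau_n$. With $e_0:=(I,0,0,\dots)$,
\begin{align}\label{eq:xy}
x_n&=-e_0(I-\mathcal K_n\tilde{\mathcal K}_n)^{-1}(\rho_{n+i})_{i\ge0}, &
y_n&=-e_0(I-\tilde{\mathcal K}_n\mathcal K_n)^{-1}(\tilde\rho_{n+i})_{i\ge0},
\end{align}
where the last factors are block columns.
\end{proposition}

\begin{proof}
The jump condition says that each block row of $X_n$ has boundary values $(\varphi,\psi-z^n\varphi\rho)$ from inside and $(\varphi-z^{-n}\psi\tilde\rho,\psi)$ from outside, for some $\varphi,\psi$. For the first block row, analyticity and normalization mean
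\begin{align}\label{eq:row1}
\varphi&=\sum_{i\ge0}\varphi_iz^i, & \psi&=\sum_{j\ge0}\psi_jz^{-j-1}, & (\psi_j)&=(\varphi_i)\mathcal K_n, & (\varphi_i)&=e_0+(\psi_j)\tilde{\mathcal K}_n.
\end{align}
For the second block row they mean
\begin{align}\label{eq:row2}
\varphi&=\sum_{i\ge0}\varphi_iz^{i+1}, & \psi&=\sum_{j\ge0}\psi_jz^{-j}, & (\varphi_i)&=(\psi_j)\tilde{\mathcal K}_n, & (\psi_j)&=e_0+(\varphi_i)\mathcal K_n.
\end{align}
Both systems have a unique solution in $\ell^2$, and it decays superexponentially. Evaluation at $0$ and $\infty$ gives \eqref{eq:xy}, and shows that $H_n$ is the $(0,0)$ block of $(I-\mathcal K_n\tilde{\mathcal K}_n)^{-1}$. Deleting the first block row and column of $\mathcal K_n\tilde{\mathcal K}_n$ leaves $\mathcal K_{n+1}\tilde{\mathcal K}_{n+1}$, so Jacobi's formula for minors gives $\det H_n=\tau_{n+1}/\tau_n$. Finally, $\det X_n$ has no jump and is thus constant.
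\end{proof}

\section{Recursion relations and the matrix discrete Painlevé II system}\label{S:dPII}

In this section $n_0$ is an integer such that $\tau_n\ne0$ for all $n\ge n_0$. Then $X_n$ exists and is invertible for $n\ge n_0$.

\subsection{The Lax pair}

\begin{proposition}[Szegő recursion]\label{pro:szego}
For $n>n_0$,
\begin{align}\label{eq:szego}
X_nD&=R_nX_{n-1}, & R_n&:=\begin{pmatrix}zI&x_n\\zy_n&I\end{pmatrix}.
\end{align}
For $n\ge n_0$, the first block row of $X_n$ about infinity and the second one about the origin are
\begin{align}\label{eq:expansions}
(I,0)&+(\sigma_n,-x_{n+1}\tilde H_n)z^{-1}+\cdots, & (0,I)&+(-y_{n+1}H_n,\tilde\sigma_n)z+\cdots,
\end{align}
where
\begin{align}\label{eq:nonlocal}
\begin{aligned}
\sigma_n&=-\sum_{k>n}x_ky_{k-1}, & H_n&=(I-x_{n+1}y_{n+1})^{-1}(I-x_{n+2}y_{n+2})^{-1}\cdots,\\
\tilde\sigma_n&=-\sum_{k>n}y_kx_{k-1}, & \tilde H_n&=(I-y_{n+1}x_{n+1})^{-1}(I-y_{n+2}x_{n+2})^{-1}\cdots.
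\end{aligned}
\end{align}
Moreover,
\begin{align}\label{eq:product}
\tau_n=\prod_{k>n}\det(I-x_ky_k)^{k-n}.
\end{align}
\end{proposition}

\begin{proof}
Since $J_n=DJ_{n-1}D^{-1}$, the function $X_nDX_{n-1}^{-1}$ has no jump. It is a polynomial of degree one, with leading coefficient $X_n(\infty)\Pi X_{n-1}(\infty)^{-1}$ and constant term $X_n(0)(I-\Pi)X_{n-1}(0)^{-1}$. This is \eqref{eq:szego}. Expanding \eqref{eq:szego} at $\infty$ and at $0$ gives the off-diagonal blocks in \eqref{eq:expansions}, as well as
\begin{align*}
\sigma_n-\sigma_{n-1}&=x_ny_{n-1}, & H_n&=(I-x_ny_n)H_{n-1},\\
\tilde\sigma_n-\tilde\sigma_{n-1}&=y_nx_{n-1}, & \tilde H_n&=(I-y_nx_n)\tilde H_{n-1}.
\end{align*}
By \eqref{eq:row1} and \eqref{eq:row2}, $\sigma_n,\tilde\sigma_n\to0$ and $H_n,\tilde H_n\to I$, whence \eqref{eq:nonlocal}. Taking determinants we get $\tau_{n+1}\tau_{n-1}=\tau_n^2\det(I-x_ny_n)$, and \eqref{eq:product} follows.
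\end{proof}

\begin{definition}
We introduce the dressed coefficients
\begin{align}\label{eq:dressed}
A_n&:=W_{-1}+[\sigma_n,W_0], & B_n&:=V_{-1}+[\tilde\sigma_n,V_{-2}], &
\hat W_n&:=H_nW_{-2}H_n^{-1}, & \hat V_n&:=\tilde H_nV_0\tilde H_n^{-1},
\end{align}
and the matrices
\begin{align*}
\mathcal W_n&:=\diag(W+nz^{-1}I,V), & M_n&:=X_n'X_n^{-1}+X_n\mathcal W_nX_n^{-1}.
\end{align*}
\end{definition}

\begin{proposition}\label{pro:M}
We have $M_n=M_n^{(0)}+M_n^{(1)}z^{-1}+M_n^{(2)}z^{-2}$, where
\begin{gather*}
M_n^{(0)}=\begin{pmatrix}W_0&0\\y_nW_0-\hat V_ny_n&\hat V_n\end{pmatrix},\qquad
M_n^{(2)}=\begin{pmatrix}\hat W_n&x_nV_{-2}-\hat W_nx_n\\0&V_{-2}\end{pmatrix},\\
M_n^{(1)}=\begin{pmatrix}nI+A_n-\Theta_ny_n&\Theta_n\\\tilde\Theta_n&B_n-\tilde\Theta_nx_n\end{pmatrix},
\end{gather*}
with $\Theta_n:=W_0x_{n+1}-x_{n+1}\hat V_n$ and $\tilde\Theta_n:=V_{-2}y_{n+1}-y_{n+1}\hat W_n$. For $n>n_0$,
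\begin{align}\label{eq:compatibility}
R_n'=M_nR_n-R_nM_{n-1}.
\end{align}
\end{proposition}

\begin{proof}
Equations \eqref{eq:pearson} give $J_n'=[\mathcal W_n,J_n]$, so $M_n$ has no jump. It is bounded at infinity and has at most a double pole at the origin. The leading terms at these points give $M_n^{(0)}$ and $M_n^{(2)}$. Now take the coefficient of $z^{-1}$ in $M_nX_n=X_n'+X_n\mathcal W_n$ and use \eqref{eq:expansions}. The first block row about infinity and the second one about the origin give the two block rows of $M_n^{(1)}$. To get \eqref{eq:compatibility}, differentiate \eqref{eq:szego} and use $\mathcal W_n=\mathcal W_{n-1}+D'D^{-1}$.
\end{proof}

\subsection{The discrete system and its decaying solution}

\begin{definition}\label{def:system}
A solution of the matrix discrete Painlevé II system with coefficients $W,V$ is a summable sequence $(x_n,y_n)_{n\ge n_0}$ such that, for $n>n_0$, $\det(I-x_ny_n)\ne0$ and
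\begin{align}
(nI+A_n)x_n-x_nB_n+(W_0x_{n+1}-x_{n+1}\hat V_n)(I-y_nx_n)&=(I-x_ny_n)(x_{n-1}V_{-2}-\hat W_{n-1}x_{n-1}),\label{eq:dP1}\\
y_n(nI+A_n)-B_ny_n+(y_{n+1}\hat W_n-V_{-2}y_{n+1})(I-x_ny_n)&=(I-y_nx_n)(\hat V_{n-1}y_{n-1}-y_{n-1}W_0).\label{eq:dP2}
\end{align}
Here $A_n,B_n,\hat W_n,\hat V_n$ are given by \eqref{eq:nonlocal} and \eqref{eq:dressed}.
\end{definition}

The four dressed coefficients obey first order recursions, so this is a finite dimensional dynamical system.

\begin{theorem}\label{thm:dPII}
The matrices \eqref{eq:xy} solve \eqref{eq:dP1} and \eqref{eq:dP2}, and for some $K$
\begin{align}\label{eq:bc}
x_n&=-\rho_n+O\big(K^n/n!^2\big), & y_n&=-\tilde\rho_n+O\big(K^n/n!^2\big), & n&\to+\infty.
\end{align}
If $W_{-2}$ and $V_{-2}$ have no common eigenvalue, and neither do $W_0$ and $V_0$, no other solution satisfies \eqref{eq:bc}.
\end{theorem}

\begin{proof}
The recursions for $\sigma_n$ and $\tilde\sigma_n$ allow us to write
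\begin{align}\label{eq:shifted}
\begin{aligned}
(M^{(1)}_{n-1})_{11}&=(n-1)I+A_n-x_n(M^{(0)}_{n-1})_{21}, &
(M^{(1)}_{n-1})_{22}&=B_n-y_n(M^{(2)}_{n-1})_{12}.
\end{aligned}
\end{align}
The coefficient of $z^{-1}$ in the $(1,2)$ block of \eqref{eq:compatibility}, and that of $z^0$ in the $(2,1)$ block, are
\begin{align*}
0&=(M_n^{(1)})_{11}x_n+(M_n^{(1)})_{12}-(M^{(2)}_{n-1})_{12}-x_n(M^{(1)}_{n-1})_{22},\\
y_n&=(M_n^{(1)})_{21}+(M_n^{(1)})_{22}y_n-y_n(M^{(1)}_{n-1})_{11}-(M^{(0)}_{n-1})_{21}.
\end{align*}
With Proposition \ref{pro:M} and \eqref{eq:shifted} these become \eqref{eq:dP1} and \eqref{eq:dP2}. The estimates \eqref{eq:bc} follow from \eqref{eq:xy}.

For uniqueness, observe that $A_n,B_n,H_{n-1},\tilde H_{n-1},H_n,\tilde H_n$ involve only $(x_k,y_k)_{k\ge n}$. Under the spectral hypothesis, \eqref{eq:dP1} and \eqref{eq:dP2} are uniquely solvable Sylvester equations for $x_{n-1}$ and $y_{n-1}$. Take two solutions satisfying \eqref{eq:bc}, and let $\delta_n$ be the supremum over $k\ge n$ of the norm of their difference. As both are summable, the matrices just listed differ by $O(\delta_n)$. Hence $\delta_{n-1}\le Kn\delta_n$ for all $n$ beyond some $n_1$. Thus $\delta_{n_1}\le K^nn!\,\delta_n$, which tends to zero by \eqref{eq:bc}. The Sylvester equations then extend the equality of the two solutions down to $n_0$.
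\end{proof}

\begin{proposition}[One-sided reduction]\label{pro:reduction}
If $W_{-2}=0$ and $V_{-1}=V_0=0$, the matrices \eqref{eq:xy} satisfy
\begin{align*}
(W_{-1}+nI)x_n+W_0x_{n+1}-x_{n-1}V_{-2}&=W_0(x_{n+1}y_nx_n+x_ny_{n-1}x_n)+[W_0,\sigma_{n-1}]x_n,\\
y_n(W_{-1}+nI)+y_{n-1}W_0-V_{-2}y_{n+1}&=(y_nx_ny_{n-1}+y_nx_{n+1}y_n)W_0+y_n[W_0,\sigma_{n+1}].
\end{align*}
\end{proposition}

\begin{proof}
The $(2,2)$ block of $M_nX_n=X_n'+X_n\mathcal W_n$ about infinity gives $(M_n^{(1)})_{22}=y_nW_0x_{n+1}$. By \eqref{eq:shifted} and Proposition \ref{pro:M},
\[
B_n=y_{n-1}W_0x_n+y_nx_{n-1}V_{-2}=y_nW_0x_{n+1}+V_{-2}y_{n+1}x_n.
\]
Insert the first expression in \eqref{eq:dP1} and the second in \eqref{eq:dP2}. Then use $A_n=A_{n-1}+[x_ny_{n-1},W_0]=A_{n+1}-[x_{n+1}y_n,W_0]$.
\end{proof}

This is the non-Fuchsian system of \cite{CM}. There the matrix $V_{-2}$ is called $W_{-2}$, and the non local sum starts at the lower end, which only shifts $W_{-1}$ by a constant. Rectangular unknowns can be completed to square ones with zeros.

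\section{Matrix Szegő biorthogonal polynomials}\label{S:Szego}

Let $w:\C\setminus\{0\}\to\operatorname{GL}(N,\C)$ be analytic. We call $w$ a \emph{Pearson weight} if $w'w^{-1}$ is a linear combination of $z^{-2},z^{-1},1$ with matrix coefficients. We call it \emph{regular} if on $\T$
\[
w=f_-^{-1}f_+=g_+^{-1}g_-,
\]
with $f_+,g_+$ analytic and invertible in the closed unit disk, $f_-,g_-$ analytic and invertible in its closed exterior, and $f_-(\infty)=g_-(\infty)=I$. Equivalently, $\det w$ has winding number zero and the Szegő--Widom constant $\mathcal E(w)$ is not zero \cite{Widom}.

Let $\d m$ be the normalized Lebesgue measure on $\T$ and $T_n(w)$ the block Toeplitz matrix of $n\times n$ blocks. The Szegő polynomial $P_n$ is monic of degree $n$, with $\oint P_nwz^{-j}\d m=0$ for $0\le j<n$. The reciprocal polynomial $\tilde P_n$ has degree at most $n$, with $\tilde P_n(0)=I$ and $\oint\tilde P_nwz^{-j}\d m=0$ for $1\le j\le n$. The Verblunsky matrices are $\alpha_n:=P_n(0)$ and the coefficient $\beta_n$ of $z^n$ in $\tilde P_n$. In the notation of \cite{CM} they are $\alpha^L_{1,n}$ and $(\alpha^R_{2,n})^\dagger$.

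\begin{theorem}[Monodromy free weights]\label{thm:weights}
The regular Pearson weights are in bijection with the triples $(W_0,V_{-2},\Gamma)$ of $N\times N$ matrices, $\Gamma$ invertible, for which
\[
\rho(z):=e^{W_0z}\,\Gamma\,e^{V_{-2}/z}
\]
has a factorization $\rho=f_-g_+^{-1}$ with factors as above. The weight is $w=f_-^{-1}e^{W_0z}\Gamma$. For the Pearson pair $(\rho,\rho^{-1})$, with $W=W_0$ and $V=V_{-2}z^{-2}$, and for $n\ge\max(n_0,1)$,
\begin{align}\label{eq:verblunsky}
\alpha_n&=-x_ng_+(0), & \beta_n&=-g_+(0)^{-1}y_n, & \det T_n(w)&=\mathcal E(w)(\det\Gamma)^n\tau_n.
\end{align}
\end{theorem}

The last formula is the identity of \cite{GC,BO,BW}. What is particular to Pearson weights is that its symbol $\rho$ is elementary.

\begin{proof}
Let $w$ be a regular Pearson weight. Then
\begin{align*}
f_+'f_+^{-1}&=f_-'f_-^{-1}+f_-w'w^{-1}f_-^{-1}, & g_-'g_-^{-1}&=g_+'g_+^{-1}+g_+w'w^{-1}g_+^{-1}.
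\end{align*}
By Liouville's theorem the first function is a constant $W_0$. The second has at most a double pole at $0$ and is $O(z^{-2})$ at infinity, so it equals $V_{-2}z^{-2}$ for some $V_{-2}$. Hence $f_+=e^{W_0z}\Gamma$, $g_-=e^{-V_{-2}/z}$ and $\rho=f_+g_-^{-1}=f_-g_+^{-1}$. Conversely, such a factorization gives $w:=f_-^{-1}e^{W_0z}\Gamma=g_+^{-1}e^{-V_{-2}/z}$. These two expressions show that $w$ is regular, and that $w'w^{-1}$ is bounded at infinity and has at most a double pole at $0$.

Define $Y:=X_n\begin{psmallmatrix}0&f_+\\-g_+&0\end{psmallmatrix}$ inside $\T$ and $Y:=X_n\diag(z^nf_-,z^{-n}g_-)$ outside. Then
\begin{gather*}
Y_+=Y_-\begin{pmatrix}I&z^{-n}w\\0&I\end{pmatrix},\qquad
Y(0)=\begin{pmatrix}-x_ng_+(0)&H_n\Gamma\\-g_+(0)&0\end{pmatrix},\\
Y=\big(X_n(\infty)+O(z^{-1})\big)\diag(z^nI,z^{-n}I).
\end{gather*}
So the first block column of $Y$ is a polynomial, and the second is the Cauchy transform of the first times $z^{-n}w$. The behavior of the second column at $0$ and $\infty$ expresses the orthogonality relations. The same transformation takes a null vector of $T_n(w)$ to a solution of the homogeneous form of \eqref{eq:row1}, so $\det T_n(w)\ne0$. Therefore $Y_{11}=P_n$, $Y_{21}=-g_+(0)\tilde P_n$ and $\oint P_nwz^{-n}\d m=H_n\Gamma$. The determinant of the last matrix is $\det T_{n+1}(w)/\det T_n(w)$. Together with Proposition \ref{pro:RHP} and $\tau_n\to1$, this gives \eqref{eq:verblunsky}.
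\end{proof}

\section{Longest increasing subsequences}\label{S:LIS}

\subsection{Configurations and their Pearson weights}

We write $r=(a_r,b_r)$ for a point of the plane. A finite sequence of points is \emph{down-right} if $a_r$ is nondecreasing and $b_r$ is nonincreasing along it.

\begin{definition}
A configuration consists of down-right sequences $P=(p_1,\dots,p_{N_2})$ of sources and $Q=(q_1,\dots,q_{N_1})$ of targets, with an integer level $h_r$ attached to each point. Its distribution function is
\[
F_n:=\Prob\big(h_p+L(p,q)\le n+h_q\text{ for all }p\in P,\ q\in Q\text{ with }p\le q\big).
\]
Its incidence matrix $E$ has the entries
\begin{align*}
E_{p_ip_j}&=\mathbf 1_{i\le j}, & E_{q_iq_j}&=\mathbf 1_{i\le j}, & E_{pq}&=\mathbf 1_{a_p\le a_q}, & E_{qp}&=\mathbf 1_{b_p\le b_q},
\end{align*}
and the blocks $E_{PP},E_{QQ},E_{PQ},E_{QP}$.
\end{definition}

Put
\[
\phi_r(z):=z^{-h_r}\exp\big(a_r(z-1)+b_r(1-z^{-1})\big),
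\]
and let $\phi_P$ and $\phi_Q$ be the corresponding diagonal matrices. For two consecutive points $r,r'$ of a down-right sequence, $\phi_r^{-1}\phi_{r'}$ is the generating function of a shifted difference of two Poisson variables. Let $(Z_i)$ be the random walk with these independent increments, along $P$ or along $Q$. We define upper unitriangular matrices, with $i\le j$, by
\begin{align}\label{eq:factors}
\begin{aligned}
(u_-)_{ij}&:=\mathbb E\big[z^{Z_j-Z_i};\,Z_j<Z_l\text{ for }i\le l<j\big], &
(u_+)_{ij}&:=\mathbb E\big[z^{Z_j-Z_i};\,Z_l\ge Z_i\text{ for }i<l\le j\big],\\
(v_+)_{ij}&:=\mathbb E\big[z^{Z_j-Z_i};\,Z_j\ge Z_l\text{ for }i\le l<j\big], &
(v_-)_{ij}&:=\mathbb E\big[z^{Z_j-Z_i};\,Z_l<Z_i\text{ for }i<l\le j\big].
\end{aligned}
\end{align}
The walk along $P$ is used for $u_\pm$, and the walk along $Q$ for $v_\pm$. The matrices $u_+,v_+$ are entire in $z$, while $u_-,v_-$ are entire in $z^{-1}$ and equal to $I$ at infinity. The same holds for their inverses. Splitting the walk at its first minimum, or at its last maximum, gives the Wiener--Hopf factorizations
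\begin{align}\label{eq:WH}
\phi_P^{-1}E_{PP}\phi_P&=u_-u_+, & \phi_Q^{-1}E_{QQ}\phi_Q&=v_+v_-.
\end{align}

\begin{proposition}\label{pro:weights}
The matrices $w_Q:=v_-\phi_Q^{-1}$ and $w_P:=u_-^{-1}\phi_P^{-1}$ are Pearson weights. Put $W:=w_Q'w_Q^{-1}$ and $V:=w_P'w_P^{-1}$. The matrices $W_0,W_{-2},V_0,V_{-2}$ are upper triangular, with diagonal entries $-a_q,-b_q,-a_p,-b_p$ respectively. A Pearson pair for $W,V$ is given by
\begin{align}\label{eq:pair}
\begin{aligned}
\rho&:=v_+^{-1}\phi_Q^{-1}E_{QP}\phi_Pu_+^{-1}=w_QE_{QQ}^{-1}E_{QP}E_{PP}^{-1}w_P^{-1},\\
\tilde\rho&:=u_-^{-1}\phi_P^{-1}E_{PQ}\phi_Qv_-^{-1}=w_PE_{PQ}w_Q^{-1}.
\end{aligned}
\end{align}
\end{proposition}

\begin{proof}
The definitions show that $W$ and $V$ are bounded at infinity. By \eqref{eq:WH} we also have $w_Q=v_+^{-1}\phi_Q^{-1}E_{QQ}$ and $w_P=u_+\phi_P^{-1}E_{PP}^{-1}$. This shows that $W$ and $V$ have at most double poles at the origin, and gives the equalities in \eqref{eq:pair}. The diagonal entries are those of $-\phi_r'/\phi_r$. Equations \eqref{eq:pearson} follow because the incidence matrices are constant.
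\end{proof}

\subsection{A Fredholm determinant}

In this subsection we take $n=0$, which amounts to raising the levels of the targets. We identify $\ell^2(\Z)$ with Fourier series in $z$. Let $G_{rr'}$ be multiplication by
\[
\exp\big((a_{r'}-a_r)(z-1)+(b_r-b_{r'})(z^{-1}-1)\big),
\]
so that $G_{rr'}G_{r'r''}=G_{rr''}$. For a source let $\chi_p$ be the projection on the powers $\le h_p$, and for a target let $\chi_q$ be the projection on the powers $>h_q$. Consider the block operator
\[
\mathcal D:=\big(E_{rr'}\,\chi_rG_{rr'}\chi_{r'}\big)_{r,r'\in P\cup Q}\quad\text{on}\quad\bigoplus_r\ell^2(\Z)\chi_r.
\]
The blocks $\mathcal D_{PP}$ and $\mathcal D_{QQ}$ are unitriangular, and the other two are trace class. Thus $\mathcal D$ is Fredholm of index zero, and it has a kernel exactly when
\[
\Delta:=\det\big(I-\mathcal D_{QP}\mathcal D_{PP}^{-1}\mathcal D_{PQ}\mathcal D_{QQ}^{-1}\big)
\]
vanishes.

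\begin{lemma}\label{lem:zero}
If $p\le q$ and $h_p>h_q$ for some source $p$ and some target $q$, then $\Delta=0$.
\end{lemma}

\begin{proof}
Let $p=p_i$, $q=q_j$ and $\mathcal I:=\{p_1,\dots,p_i,q_1,\dots,q_j\}$. For a vector $\psi$ supported on $\mathcal I$ put $\Sigma:=\sum_{r\in\mathcal I}\psi_rG_{rp}$. If $r'\in\{p,q\}$ or $r'\notin\mathcal I$, then $E_{rr'}=1$ for every $r\in\mathcal I$, because $p\le q$. For such $r'$ we therefore have $(\psi\mathcal D)_{r'}=\Sigma G_{pr'}\chi_{r'}$.

The compression of $\mathcal D$ to $\mathcal I$, which has index zero, is then a composition of two maps. The first sends $\psi$ to $\Sigma\in\ell^2(\Z)$ together with the components $(\psi\mathcal D)_{r'}$, $r'\in\mathcal I\setminus\{p,q\}$. The second keeps those components and sends $\Sigma$ to $(\Sigma\chi_p,\Sigma G_{pq}\chi_q)$. The Toeplitz operator $\chi_qG_{pq}\chi_q$ is invertible, $(1-\chi_q)G_{pq}\chi_q$ is compact, and $\chi_p-(1-\chi_q)$ is a projection of rank $h_p-h_q$. So the second map is Fredholm of index $h_q-h_p<0$. The first is then Fredholm of positive index and has a null vector $\psi\neq0$. For it $\Sigma=0$, and hence $\psi\mathcal D=0$.
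\end{proof}

\begin{proposition}\label{pro:fredholm}
For every configuration, $F_0=\Delta$.
\end{proposition}

\begin{proof}
We first compute a Schur complement. Let $p,p',\dots,p''$ be, in order, the sources with second coordinate at most $b_q$ and first coordinate at most $a_{q'}$. Put
\[
\mathcal N_{qq'}:=G_{qp}(1-\chi_p)G_{pp'}(1-\chi_{p'})\cdots(1-\chi_{p''})G_{p''q'},
\]
with $\mathcal N_{qq'}:=G_{qq'}$ if there are none. Expanding $\mathcal D_{PP}^{-1}$ in its finite Neumann series gives
\begin{align}\label{eq:schur}
\big(\mathcal D_{QP}\mathcal D_{PP}^{-1}\mathcal D_{PQ}\big)_{qq'}=\chi_q(G_{qq'}-\mathcal N_{qq'})\chi_{q'}.
\end{align}

Now sweep the plane from left to right with the vertical line $a=t$. Let
\[
\mathfrak g_t(b):=\max\{h_p+L(p,(t,b)):p\in P,\ p\le(t,b)\},
\]
a nondecreasing step function of $b$, with $\max\emptyset=-\infty$. The configuration at time $t$ is obtained by discarding the targets with $a_q<t$, and by replacing the sources with $a_p\le t$ by sources on the line, placed at the jumps of $\mathfrak g_t$ and with its values as levels. Let $\Delta_t$ be its determinant. Say that the configuration has \emph{failed} if $\mathfrak g_t(b_q)>h_q$ for a remaining target. Then $F_0$ is the probability that failure never occurs. We show that $\Delta_t$, stopped at failure, is a martingale.

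Let $b_*$ be the height of the lowest source on the line, and write $\mathfrak g=\mathfrak g_t$. Consider a walk that runs down the line and makes steps $-1$ at rate one. Let $\mathcal T_{b,b'}(k,l)$ be the probability that it goes from $k$ at $b$ to $l$ at $b'\le b$ while staying strictly above $\mathfrak g$. Both the walk and $\mathfrak g$ decrease along the way, so it is enough to impose this constraint at the sources. For $b_q\ge b_*$ we thus have
\begin{align}\label{eq:N}
\mathcal N_{qq'}=e^{(t-a_q)(\mathsf S-1)}\,\mathcal T_{b_q,b_*}\,e^{-t(\mathsf S-1)}\mathcal R_{q'},
\end{align}
where $\mathsf S$ is multiplication by $z$, and $\mathcal R_{q'}$ depends on $b_*$ and on the sources to the right of the line but not on $t$. For $b_q<b_*$ the sources on the line do not enter $\mathcal N_{qq'}$. In particular, sources on the line that do not alter $\mathfrak g$ can be added or removed without changing $\Delta_t$, and $\Delta_t$ is continuous when the line meets an original source.

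Between events, the derivative of \eqref{eq:N} in $t$ is obtained by replacing $\mathcal T=\mathcal T_{b_q,b_*}$ with $[\mathsf S,\mathcal T]$. The entry
\[
[\mathsf S,\mathcal T](k,l)=\mathcal T(k+1,l)-\mathcal T(k,l-1)
\]
is the probability that the walk goes from $k+1$ to $l$, stays above $\mathfrak g$ and touches $\mathfrak g+1$. The first contact takes place either at the start or at a step of the walk. Lowering by one the part of the path that precedes it, we obtain
\begin{align}\label{eq:commutator}
[\mathsf S,\mathcal T](k,l)=\mathbf 1_{k=\mathfrak g(b_q)}\mathcal T(k+1,l)+\int_{b_*}^{b_q}\mathcal T_{b_q,b}\big(k,\mathfrak g(b)+1\big)\,\mathcal T_{b,b_*}\big(\mathfrak g(b)+1,l\big)\d b.
\end{align}
Before failure the first term does not contribute to \eqref{eq:schur}, since $\chi_qe^{(t-a_q)(\mathsf S-1)}$ produces only powers $>h_q\ge\mathfrak g(b_q)$.

A Poisson point at $(t,b)$, with $b>b_*$, adds a source of level $\mathfrak g(b)+1$. For $b\le b_q$ it subtracts from $\mathcal T$ precisely the integrand in \eqref{eq:commutator}. The resulting change of the whole block operator \eqref{eq:schur} is a column depending on $q$ times a row depending on $q'$, so it has rank one. A determinant is affine along a rank one perturbation. Hence the jump of $\Delta_t$ equals the differential of the determinant applied to this change. Poisson points arrive at rate $\d t\,\d b$, so by \eqref{eq:commutator} the jumps compensate the drift exactly. Only points below the highest target matter, and up to failure only boundedly many sources are relevant, with levels in a fixed finite set. Therefore $\Delta_t$, its drift and its jump rate are bounded, and Dynkin's formula applies.

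It remains to look at the time $t=a_q$, where $q$ is the first remaining target and failure has not occurred. Every source $p$ that enters the block column $q$ of \eqref{eq:schur} is on the line, with $b_p\le b_q$ and $h_p\le h_q$. Then $G_{pq}$ is a series in $z^{-1}$, so $\chi_pG_{pq}\chi_q=0$ and this block column vanishes. As $\mathcal D_{QQ}$ is upper unitriangular, $q$ can be discarded without changing $\Delta_t$.

The martingale starts at $\Delta$. At failure it is $0$ by Lemma \ref{lem:zero}. Without failure all targets are eventually discarded and it ends at $1$. Hence $\Delta=F_0$.
\end{proof}

\subsection{The distribution function}

\begin{theorem}[Matrix discrete Painlevé II and increasing subsequences]\label{thm:LIS}
Consider a configuration with $a_p\ne a_q$ and $b_p\ne b_q$ for all sources $p$ and targets $q$. Let $W,V,\rho,\tilde\rho$ be as in Proposition \ref{pro:weights}, and let $n_0\ge h_p-h_q$ whenever $p\le q$. Then the system \eqref{eq:dP1}, \eqref{eq:dP2} has a unique solution $(x_n,y_n)_{n\ge n_0}$ satisfying \eqref{eq:bc}, and
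\[
F_n=\prod_{k>n}\det(I-x_ky_k)^{k-n},\qquad n\ge n_0.
\]
\end{theorem}

\begin{proof}
We claim that $F_n=\tau_n$. Apply Proposition \ref{pro:fredholm} with the levels $h_q+n$, and shift each copy of $\ell^2(\Z)$ by its level. The projections become $\pi_\le$ and $\pi_>$, on the nonpositive and on the positive powers. By \eqref{eq:WH}, the blocks $\mathcal D_{PP}$ and $\mathcal D_{QQ}$ become Toeplitz operators with symbols $u_-u_+$ and $v_+v_-$. Their inverses are $u_+^{-1}\pi_\le u_-^{-1}$ and $v_-^{-1}\pi_>v_+^{-1}$. The blocks $\mathcal D_{QP}$ and $\mathcal D_{PQ}$ have symbols $z^n\phi_Q^{-1}E_{QP}\phi_P$ and $z^{-n}\phi_P^{-1}E_{PQ}\phi_Q$. A cyclic permutation in the determinant and \eqref{eq:pair} give
\[
F_n=\det\big(I-\pi_>\,z^n\rho\,\pi_\le\,z^{-n}\tilde\rho\,\pi_>\big)=\tau_n.
\]

For $n\ge n_0$ the event defining $F_n$ occurs if a certain bounded region has no Poisson points, so $\tau_n>0$. By Proposition \ref{pro:weights} the spectral hypothesis of Theorem \ref{thm:dPII} holds. That theorem and \eqref{eq:product} finish the proof.
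\end{proof}

\begin{corollary}\label{cor:CM}
Take one source $(0,-b)$ of level $0$ and targets $(a_j,0)$ of levels $h_j$, with $b>0$ and $0<a_1<\dots<a_{N_1}$. Then the matrices $x_n,y_n$ of Theorem \ref{thm:LIS} satisfy the system of Proposition \ref{pro:reduction}, with $W_0=-\diag(a_j)$ and $V_{-2}=b$.
\end{corollary}

\begin{proof}
Here $\phi_Q$ has no essential singularity at the origin, so $W_{-2}=0$. Also $V=bz^{-2}$.
\end{proof}

Thus the system of \cite{CM} gives the joint law of the longest increasing subsequences of several initial segments of a Poissonized random permutation. For two targets, with $c=a_2-a_1$ and $d=h_2-h_1\ge1$, one finds
\[
W_{-1}=\begin{pmatrix}h_1&-e^{-c}c^d/(d-1)!\\0&h_2\end{pmatrix},
\]
which does not commute with $W_0$.

\section{The continuum limit}\label{S:limit}

\subsection{The matrix Painlevé II system}

Let $\epsilon\to0^+$, and put
\[
z=e^{\epsilon\lambda},\qquad n_\epsilon:=\lfloor2\epsilon^{-3}\rfloor,\qquad n=n_\epsilon+\lfloor s/\epsilon\rfloor.
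\]
Adding the same scalar combination of $z^{-2},z^{-1},1$ to $W$ and $V$ does not affect \eqref{eq:pearson}. We allow such an addition in the next definition.

\begin{definition}\label{def:critical}
A family of Pearson pairs depending on $\epsilon$ is critical if the following holds.
\begin{enumerate}
\item Locally uniformly in $\lambda\in\C$, we have $z^{n_\epsilon}\rho\to\varrho(\lambda)$ and $z^{-n_\epsilon}\tilde\rho\to\tilde\varrho(\lambda)$.
\item There is $\mu>0$ such that, for $|\theta|\le\pi/\epsilon$, both $z^{n_\epsilon}\rho$ at $\lambda=-\mu+i\theta$ and $z^{-n_\epsilon}\tilde\rho$ at $\lambda=\mu+i\theta$ are bounded by $Ke^{-\theta^2/K}$.
\item For some constant matrices $\Xi_1,\Xi_2,\mathsf W,\mathsf V$,
\begin{align*}
\epsilon(zW+n_\epsilon I)&\to-\lambda^2I-2\Xi_1\lambda+\mathsf W, & \epsilon zV&\to-2\Xi_2\lambda+\mathsf V.
\end{align*}
\end{enumerate}
For such a family we put
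\begin{align}\label{eq:k}
k(s)&:=\frac1{2\pi i}\int_{-\mu+i\R}\varrho(\lambda)e^{s\lambda}\d\lambda, &
\tilde k(s)&:=\frac1{2\pi i}\int_{\mu+i\R}\tilde\varrho(\lambda)e^{-s\lambda}\d\lambda.
\end{align}
We let $\mathsf K_s$ and $\tilde{\mathsf K}_s$ be the operators on $L^2(0,\infty)$ with kernels $k(s+t+t')$ and $\tilde k(s+t+t')$, and $\mathsf F(s):=\det(I-\mathsf K_s\tilde{\mathsf K}_s)$.
\end{definition}

\begin{theorem}[Continuum limit]\label{thm:limit}
For a critical family, $\tau_n\to\mathsf F(s)$. If $\mathsf F$ has no zeros in $[s_0,\infty)$, then $x_n/\epsilon\to\sx(s)$ and $y_n/\epsilon\to\sy(s)$ uniformly on that interval, and
\begin{align}\label{eq:TW}
\mathsf F(s)=\exp\Big(-\int_s^\infty(t-s)\tr\big(\sx(t)\sy(t)\big)\d t\Big).
\end{align}
The limits solve the matrix Painlevé II system
\begin{align}\label{eq:PII}
\begin{aligned}
\sx''+2(\Xi_1\sx'-\sx'\Xi_2)&=s\sx+2\sx\sy\sx+\mathsf A\sx-\sx\mathsf B, &
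\mathsf A&:=\mathsf W-2\Big[\Xi_1,\int_s^\infty\sx\sy\Big],\\
\sy''+2(\Xi_2\sy'-\sy'\Xi_1)&=s\sy+2\sy\sx\sy+\sy\mathsf A-\mathsf B\sy, &
\mathsf B&:=\mathsf V+2\Big[\Xi_2,\int_s^\infty\sy\sx\Big].
\end{aligned}
\end{align}
\end{theorem}

\begin{proof}
Compute $\rho_n$ and $\tilde\rho_n$ on the circles $|z|=e^{\mp\epsilon\mu}$. Dominated convergence gives $\rho_n/\epsilon\to k(s)$ and $\tilde\rho_n/\epsilon\to\tilde k(s)$, uniformly for $s\ge s_0$ and with the bound $Ke^{-\mu s}$. Identify sequences with step functions of mesh $\epsilon$. Then $\mathcal K_n\to\mathsf K_s$ and $\tilde{\mathcal K}_n\to\tilde{\mathsf K}_s$ in Hilbert--Schmidt norm, uniformly for $s\ge s_0$, and so $\tau_n\to\mathsf F(s)$. If $\mathsf F$ has no zeros, the resolvents converge as well. Writing \eqref{eq:xy} as
\[
x_n=-\rho_n-(e_0\mathcal K_n)\,\tilde{\mathcal K}_n(I-\mathcal K_n\tilde{\mathcal K}_n)^{-1}(\rho_{n+i})_{i\ge0},
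\]
we see that $x_n/\epsilon$ is bounded by $Ke^{-\mu s}$ and converges uniformly to the continuous function
\begin{align}\label{eq:xlimit}
\sx(s)=-k(s)-\int_0^\infty\!\!\int_0^\infty k(s+t)\,\big(\tilde{\mathsf K}_s(I-\mathsf K_s\tilde{\mathsf K}_s)^{-1}\big)(t,t')\,k(s+t')\d t\d t'.
\end{align}
The same argument applies to $y_n$. Formula \eqref{eq:TW} is the limit of \eqref{eq:product}.

We now pass to the limit in the Lax pair. Put
\[
\mathsf M_n:=\epsilon zM_n,\qquad \Omega_n:=\epsilon z\mathcal W_n,\qquad \Lambda_n:=\begin{pmatrix}I&x_n\\y_n&I\end{pmatrix},\qquad \mathsf U:=\begin{pmatrix}0&\sx\\\sy&0\end{pmatrix}.
\]
Since $R_n=\Lambda_nD$ and $\Omega_n=\Omega_{n-1}+\epsilon\Pi$, equation \eqref{eq:compatibility} reads
\[
\mathsf M_{n-1}-\Omega_{n-1}=D^{-1}\Lambda_n^{-1}\big((\mathsf M_n-\Omega_n)\Lambda_n+[\Omega_n,\Lambda_n]\big)D.
\]
For fixed $\epsilon$, Proposition \ref{pro:M} shows that $\mathsf M_n-\Omega_n\to0$ as $n\to\infty$. Fix an imaginary $\lambda$, so that $D$ is unitary. We have $\|\Lambda_n-I\|\le K\epsilon e^{-\mu s}$ and $\|\Omega_n\|\le K(1+|s|)$. Iterating from $n=\infty$, we find that $\mathsf M_n-\Omega_n$ is small for large $s$, uniformly in $\epsilon$. On bounded intervals of $s$ the recursion is a consistent Euler scheme. Therefore $\mathsf M_n$ converges to the $C^1$ solution of
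\begin{align}\label{eq:laxlimit}
\partial_s\mathsf M=\Pi+[\lambda\Pi+\mathsf U,\mathsf M]
\end{align}
whose difference with $-\lambda^2\Pi-2\lambda\Xi+\diag(sI+\mathsf W,\mathsf V)$ tends to zero as $s\to+\infty$. Here $\Xi:=\diag(\Xi_1,\Xi_2)$.

Each $\mathsf M_n$ is a combination of $1$, $\epsilon^{-1}\sinh\epsilon\lambda$ and $2\epsilon^{-2}(\cosh\epsilon\lambda-1)$, and is determined by its values at three points. So $\mathsf M$ is a polynomial of degree two in $\lambda$, with $C^1$ coefficients. The terms $\lambda^3$ and $\lambda^2$ of \eqref{eq:laxlimit}, the diagonal blocks of the term $\lambda$, and the behavior as $s\to+\infty$ give
\[
\mathsf M=-\lambda^2\Pi-\lambda(2\Xi+\mathsf U)+\begin{pmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{pmatrix}.
\]
In particular $\mathsf U$ is $C^1$. The off-diagonal blocks of the term $\lambda$ give
\begin{align*}
m_{12}&=-\sx'-2(\Xi_1\sx-\sx\Xi_2), & m_{21}&=\sy'+2(\Xi_2\sy-\sy\Xi_1),
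\end{align*}
so $\mathsf U$ is $C^2$. The diagonal blocks of the constant term are then
\begin{align*}
m_{11}'&=I+(\sx\sy)'+2[\Xi_1,\sx\sy], & m_{22}'&=-(\sy\sx)'-2[\Xi_2,\sy\sx],
\end{align*}
whence $m_{11}=sI+\sx\sy+\mathsf A$ and $m_{22}=\mathsf B-\sy\sx$. The two remaining equations, $m_{12}'=\sx m_{22}-m_{11}\sx$ and $m_{21}'=\sy m_{11}-m_{22}\sy$, are \eqref{eq:PII}.
\end{proof}

\subsection{The KPZ fixed point}

Fix positions $\xi_{p_1}<\dots<\xi_{p_{N_2}}$ and $\xi_{q_1}<\dots<\xi_{q_{N_1}}$, and real levels $\ell_p,\ell_q$. Let $\mathfrak h(t,\xi)$ be the KPZ fixed point with initial data equal to $\ell_p$ at each $\xi_p$ and to $-\infty$ elsewhere. By scale invariance it is enough to consider $t=1$.

We recall its relation to the Poisson model. Take the configuration
\begin{align}\label{eq:scaled}
p&=\epsilon^{-2}(\xi_p,-\xi_p), & q&=\epsilon^{-3}(1,1)+\epsilon^{-2}(\xi_q,-\xi_q), & h_r&=\lfloor\ell_r/\epsilon\rfloor.
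\end{align}
The variables $\epsilon\big(L(p,q)-2\epsilon^{-3}\big)$ converge jointly in law to the values $\mathcal S(\xi_p,\xi_q)$ of the Airy sheet \cite{DOV,DV}. Moreover $\mathfrak h(1,\cdot)$ has the law of $\max_p\big(\ell_p+\mathcal S(\xi_p,\cdot)\big)$, see \cite{NQR}. These two facts are used only to identify the limit.

Let $\mathcal B$ be a two-sided Brownian motion with variance $2$ per unit time. Define entire functions $\mathsf u_\pm(\lambda)$ and $\mathsf v_\pm(\lambda)$ by \eqref{eq:factors}, with $z$ replaced by $e^\lambda$ and with the walk $Z_r=\mathcal B(\xi_r)-\ell_r$. Put
\begin{align*}
\mathsf w_Q&:=e^{-\lambda^3/3}\,\mathsf v_-\diag\big(e^{\ell_q\lambda-\xi_q\lambda^2}\big), &
\mathsf w_P&:=\mathsf u_-^{-1}\diag\big(e^{\ell_p\lambda-\xi_p\lambda^2}\big),\\
\varrho&:=\mathsf v_+^{-1}\,\big(e^{-\vartheta_{pq}}\big)_{q,p}\,\mathsf u_+^{-1}, &
\tilde\varrho&:=\mathsf u_-^{-1}\,\big(e^{\vartheta_{pq}}\big)_{p,q}\,\mathsf v_-^{-1},
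\end{align*}
where $\vartheta_{pq}:=\lambda^3/3+(\xi_q-\xi_p)\lambda^2-(\ell_q-\ell_p)\lambda$. Let $k,\tilde k$ be given by \eqref{eq:k}, with any $\mu>\max|\xi_q-\xi_p|$.

\begin{theorem}[Matrix Painlevé II and the KPZ fixed point]\label{thm:KPZ}
With $\Xi_1=\diag(\xi_q)$ and $\Xi_2=\diag(\xi_p)$, there are constant matrices $\mathsf W,\mathsf V$ such that
\begin{align}\label{eq:WV}
\mathsf w_Q'\mathsf w_Q^{-1}&=-\lambda^2I-2\Xi_1\lambda+\mathsf W, & \mathsf w_P'\mathsf w_P^{-1}&=-2\Xi_2\lambda+\mathsf V.
\end{align}
The system \eqref{eq:PII} has a unique solution with
\begin{align}\label{eq:bc2}
\sx(s)&=-k(s)+O\big(e^{-s^{3/2}}\big), & \sy(s)&=-\tilde k(s)+O\big(e^{-s^{3/2}}\big), & s&\to+\infty.
\end{align}
This solution has no singularities on the real line, and for every $s\in\R$
\[
\Prob\big(\mathfrak h(1,\xi_q)\le s+\ell_q\text{ for all }q\big)=\exp\Big(-\int_s^\infty(t-s)\tr\big(\sx(t)\sy(t)\big)\d t\Big).
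\]
\end{theorem}

\begin{proof}
We first check that the Pearson pairs \eqref{eq:pair} of the configurations \eqref{eq:scaled} form a critical family. The increments of $\epsilon Z$ converge to those of the Gaussian walk, with bounded exponential moments, and the Gaussian walk has no ties. So $u_\pm(e^{\epsilon\lambda})\to\mathsf u_\pm(\lambda)$ and $v_\pm(e^{\epsilon\lambda})\to\mathsf v_\pm(\lambda)$ locally uniformly, with uniform bounds on each vertical line. The same holds for the inverses, by unitriangularity.

For small $\epsilon$ all entries of $E_{PQ}$ and $E_{QP}$ equal one. Moreover
\[
z^{-n_\epsilon}\phi_p^{-1}\phi_q=z^{-n_\epsilon-h_q+h_p}\exp\big(2\epsilon^{-3}\sinh\epsilon\lambda+2(\xi_q-\xi_p)\epsilon^{-2}(\cosh\epsilon\lambda-1)\big)\longrightarrow e^{\vartheta_{pq}}.
\]
At $\lambda=\mu+i\theta$ the logarithm of the modulus of this function is its value at $\theta=0$, which is bounded, minus
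\[
2(1-\cos\epsilon\theta)\big(\epsilon^{-3}\sinh\epsilon\mu+(\xi_q-\xi_p)\epsilon^{-2}\cosh\epsilon\mu\big)\ge\theta^2/K.
\]
The reciprocal function at $\lambda=-\mu+i\theta$ is treated in the same way. This proves conditions (1) and (2) of Definition \ref{def:critical}.

Next, $z^{n_\epsilon}w_Q\to\mathsf w_Q$ and $w_P\to\mathsf w_P$ locally uniformly. Their logarithmic derivatives in $\lambda$, which are $\epsilon(zW+n_\epsilon I)$ and $\epsilon zV$, converge too. These are combinations of $1$ and $e^{\pm\epsilon\lambda}$, so the limits are polynomials of degree at most two. As $\lambda\to+\infty$ we have $\mathsf u_-,\mathsf v_-\to I$ and $\mathsf u_-',\mathsf v_-'\to0$, which fixes the coefficients of $\lambda^2$ and $\lambda$. This proves \eqref{eq:WV} and condition (3).

By Theorem \ref{thm:limit} and the proof of Theorem \ref{thm:LIS}, $F_n=\tau_n\to\mathsf F(s)$. As $\mathsf F$ is continuous, it is the probability in the statement. The events $\{L(p,q)\le n+h_q-h_p\}$ are decreasing, so by the Harris inequality for Poisson processes \cite{LP}, $F_n$ is at least the product of their probabilities. By \cite{BDJ} each of these tends to a value of the Tracy--Widom distribution function, which is positive. Hence $\mathsf F>0$ on $\R$, and Theorem \ref{thm:limit} provides a global solution of \eqref{eq:PII} and the formula for $\mathsf F$.

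We turn to the boundary condition. On the line $\operatorname{Re}\lambda=\pm\mu$ the factors $\mathsf u_\pm^{-1}$ and $\mathsf v_\pm^{-1}$ are bounded by $e^{K(1+\mu^2)}$. Moving the contours in \eqref{eq:k} to $\mu=\sqrt s$, we get $k,\tilde k=O\big(e^{-\frac23s^{3/2}+Ks}\big)$. Then \eqref{eq:xlimit} and its analogue for $\sy$ give \eqref{eq:bc2}.

Finally, let $\delta$ be the difference of two solutions that satisfy \eqref{eq:bc2}. Then $\delta=O(e^{-s^{3/2}})$ and, for large $s$,
\[
\|\delta''\|\le(s+K)\|\delta\|+K\|\delta'\|+K\int_s^\infty\|\delta\|.
\]
On an interval of length $\eta$ we have $\sup\|\delta'\|\le2\eta^{-1}\sup\|\delta\|+\eta\sup\|\delta''\|$. Taking $\eta$ small and fixed, we get $\delta'=O(se^{-s^{3/2}})$. The function
\[
\omega(s):=\sqrt s\,\|\delta\|+\|\delta'\|+\int_s^\infty\|\delta\|
\]
satisfies $|\omega'|\le(\sqrt s+K)\omega$ almost everywhere. For large $s_1$ it follows that $\omega(s_1)\le\omega(s)e^{\frac23s^{3/2}+Ks}$, which tends to zero as $s\to\infty$. So $\delta$ vanishes for large $s$. It vanishes everywhere, because \eqref{eq:PII} is a system of ordinary differential equations for $\sx,\sy,\mathsf A,\mathsf B$.
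\end{proof}

For general upper semicontinuous initial data $\mathfrak h_0$ in the state space of the process, $\mathfrak h(1,\cdot)$ has the law of $\sup_\xi\big(\mathfrak h_0(\xi)+\mathcal S(\xi,\cdot)\big)$ \cite{NQR}. Since $\mathcal S$ is continuous, the supremum can be restricted to a countable dense subset of the graph of $\mathfrak h_0$. Each multipoint distribution function of $\mathfrak h(1,\cdot)$ is therefore a decreasing limit of the expressions in Theorem \ref{thm:KPZ}.

\subsection{Double scaling of the Verblunsky matrices}

\begin{corollary}\label{cor:double}
Let $\mathsf W,\mathsf V,\Gamma_0$ be $N\times N$ matrices, $\Gamma_0$ invertible. For $1/\epsilon$ outside a discrete set, the triple
\begin{align*}
W_0&=-\epsilon^{-3}I+\epsilon^{-1}\mathsf W, & V_{-2}&=\epsilon^{-3}I+\epsilon^{-1}\mathsf V, & \Gamma&=e^{-\mathsf W/\epsilon}\Gamma_0e^{-\mathsf V/\epsilon}
\end{align*}
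defines a regular Pearson weight $w$. Let $\mathsf F$ be built from $\varrho=e^{-\lambda^3/3}e^{\mathsf W\lambda}\Gamma_0e^{-\mathsf V\lambda}$ and $\tilde\varrho=\varrho^{-1}$. On any interval $[s_0,\infty)$ free of zeros of $\mathsf F$,
\begin{align*}
\frac{\det T_n(w)}{\mathcal E(w)(\det\Gamma)^n}&\to\mathsf F(s), & \epsilon^{-1}\alpha_ng_+(0)^{-1}&\to-\sx(s), & \epsilon^{-1}g_+(0)\beta_n&\to-\sy(s),
\end{align*}
where
\begin{align*}
\sx''&=s\sx+2\sx\sy\sx+\mathsf W\sx-\sx\mathsf V, & \sy''&=s\sy+2\sy\sx\sy+\sy\mathsf W-\mathsf V\sy.
\end{align*}
\end{corollary}

\begin{proof}
Here $\rho=e^{-\epsilon^{-3}(z-1/z)}\,e^{\mathsf W(z-1)/\epsilon}\,\Gamma_0\,e^{\mathsf V(1/z-1)/\epsilon}$. The factorization required in Theorem \ref{thm:weights} exists when $\mathcal E(\rho)\neq0$. This constant is an entire function of $1/\epsilon$ and equals one at $1/\epsilon=0$, which gives the first claim. On the circles of Definition \ref{def:critical} the matrix exponentials are bounded by $Ke^{K|\lambda|}$, and the scalar factor was estimated in the previous proof. Thus conditions (1) and (2) hold. Condition (3) holds with $\Xi_1=\Xi_2=0$ after adding $-\epsilon^{-3}z^{-2}$ to $W$ and $V$. Now apply Theorems \ref{thm:weights} and \ref{thm:limit}.
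\end{proof}

If $\mathsf W=-\mathsf V=\diag(s_i)$ and $\Gamma_0^2=I$, then $k_{ij}=\tilde k_{ij}=(\Gamma_0)_{ij}\operatorname{Ai}(s+s_i+s_j)$ and $\sx=\sy$. Up to a change of scale, we get the solutions of the noncommutative Painlevé II equation constructed in \cite{BC1}.

\subsection{Discussion. The scalar case}

For one source at the origin and one target at $(t,t)$, both of level zero, we have $W=-t-tz^{-2}$ and $V=0$. The coefficients $\rho_n=\tilde\rho_n$ are the Bessel functions of order $n$ at $2t$, and \eqref{eq:dP1} becomes \eqref{eq:scalar}. In the limit, \eqref{eq:PII} becomes $\sx''=s\sx+2\sx^3$ with $\sx\sim-\operatorname{Ai}$, and \eqref{eq:TW} is the Tracy--Widom formula. With more points, the non local commutators of \cite{CM} survive in the limit as the integral terms in $\mathsf A$ and $\mathsf B$, where they record the distances between the positions.

Some questions are not settled here. General initial data are reached only as limits of systems of growing size. Targets that do not lie on a down-right path, that is, multitime distributions, are not covered. Theorem \ref{thm:weights} does not describe the Pearson weights that fail to be regular.

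\end{document}
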